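# RUNNING QCD COUPLING IN DOUBLE-LOGARITHMIC EVOLUTION AT SMALL $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The running of $\alpha_s$ is included in every element of the double-logarithmic evolution of the non-singlet structure functions: in ladder rungs with off-shell ends and in the non-ladder soft gluons. The resulting equations sum all terms $(\alpha_s\ln^2x)^n(\alpha_sn_f\ln x)^k$ for both signatures. They give closed $\overline{\rm MS}$ expressions for the negative-signature splitting function and the positive-signature coefficient function, previously resummed only for the lowest values of $k$. They also bound both intercepts independently of the infrared cut-off. The method extends to the polarised singlet splitting functions at large $n_f$.

## I. INTRODUCTION

An evolution equation has to specify the scale of each QCD coupling it contains. In hard processes the scale is the transverse momentum of the ladder parton [1]:

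$$\alpha_s=\alpha_s(k_\perp^2).\tag{1}$$

Ermolaev, Greco and Troyan [2] argued that at small $x$ it is set instead by the virtuality of the horizontal gluon. For a rung attached to an on-shell parton they found

$$\alpha_s=\alpha_s(k_\perp^2/\beta),\tag{2}$$

where $\beta$ is the longitudinal momentum fraction of the ladder parton. This result was refined in Ref. [3] and used as a prescription in Ref. [4]. The related infrared evolution equations of Ref. [5] remain algebraic, and they treat the colour-octet amplitude in the Born approximation. Their anomalous dimensions do not depend on $Q^2$, so they cannot be matched to fixed-order calculations.

Such calculations now allow a sharp formulation of the problem. Let

$$a=\frac{\alpha_s}{4\pi},\qquad \beta_0=\frac{11}{3}N-\frac23n_f,\qquad C_A=N,\qquad C_F=\frac{N^2-1}{2N}.$$

We take moments with $\int_0^1dx\,x^{\omega-1}$, so that $\omega^{-j-1}$ corresponds to $\ln^j(1/x)/j!$. A correct treatment of the coupling must reproduce all terms

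$$(a/\omega^2)^n\,(\beta_0a/\omega)^k\tag{3}$$

in the coefficient functions $C_\pm$ and in $\gamma_\pm/\omega$. Here $\gamma_\pm$ are the moments of the splitting functions $P^\pm_{ns}$. The positive signature describes the non-singlet parts of $F_1$ and $F_2$. The negative one describes the non-singlet parts of $g_1$ and $F_3^{\nu+\bar\nu}$. The $d^{abc}d_{abc}$ contributions are not considered.

The terms with $k=0$ follow from the equations of Kirschner and Lipatov [6,7]. Those with $n=1$ follow from a single chain of quark loops [8]. For the positive signature, Davies, Kom, Moch and Vogt [9] resummed the three highest logarithms, which include $k\le2$, and some further terms. Their method does not apply to the negative signature. Velizhanin [10] proposed that

$$\gamma_+\,(\omega+\beta_0a+\dots-\gamma_+)\tag{4}$$

is regular at $\omega=0$; see also Ref. [11]. This fixes $\gamma_+$ for all $k$, but neither $\gamma_-$ nor $C_\pm$. The four-loop splitting functions [12] have prompted extensions of the Kirschner–Lipatov equations aimed at the non-planar $\zeta_2$ terms [13] and the $d^{abc}d_{abc}$ terms [14]. To our knowledge, no all-order result for the negative signature goes beyond $k=0$.

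In the present work we sum the terms (3) for all $n$ and $k$ and both signatures. We work in $4-2\epsilon$ dimensions and keep the leading order of the limit

$$\omega\to0,\qquad a/\omega^2\sim\beta_0a/\omega\sim\epsilon/\omega\sim1 .\tag{5}$$

This determines the highest power of $\ln x$ multiplying each $a^jn_f^k$. The gluonic part of $\beta_0$ is then supplied by the usual convention [15]; it does not exhaust the $n_f$-independent subleading logarithms.

We take two standard inputs of double-logarithmic calculations as given:

1. The softest parton of a graph factorises [6,16]. It is either a member of a $t$-channel pair or a gluon attached to the external lines.
2. A closed quark loop that does not supply such a pair yields at most one logarithm, which renormalises the coupling. The logarithms of vertex loops are tied by the Ward identities to those of the gluon propagator.

Sect. II treats an off-shell rung and sums the ladder. Sect. III adds the non-ladder gluons and the quark–gluon rungs. Sect. IV gives the $\overline{\rm MS}$ results and compares them with fixed orders. Sect. V deals with the intercepts, and Sect. VI concludes.

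## II. INCORPORATING RUNNING $\alpha_s$ INTO OFF-SHELL LADDER RUNGS

We measure momenta in units of $\Lambda_{QCD}$. A chain of quark loops replaces $g^2$ in a gluon propagator of space-like virtuality $e^t$ by $g^2(t)$. To the accuracy (5), the dimensionless coupling $a(t)=e^{-\epsilon t}g^2(t)/16\pi^2$ is the $\overline{\rm MS}$ one, and

$$\frac{da}{dt}=-(\epsilon+\beta_0a)\,a .\tag{6}$$

At $\epsilon=0$ we have $a=1/(\beta_0t)$.

Let us consider a rung, first in four dimensions. A quark with momentum $k'$ and longitudinal fraction $\beta'$ emits a gluon of squared mass $m^2$ and goes into a quark with momentum $k$ and fraction $\beta$. We denote

$$K^2=-k^2,\qquad K'^2=-k'^2,\qquad z=\beta/\beta',\qquad r_\perp=k_\perp-zk'_\perp .$$

Momentum conservation gives

$$(1-z)K^2=r_\perp^2+zm^2+z(1-z)K'^2 .\tag{7}$$

For $z\ll1$ the numerator of the quark cell is $k_\perp^2\simeq r_\perp^2$, and the rung contributes

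$$2C_F\,\frac{dz}{z}\,\frac{r_\perp^2\,dr_\perp^2}{K^4}\,\varrho(m^2)\,dm^2 .\tag{8}$$

Here $\varrho$ is the discontinuity of the dressed propagator, normalised to $a\,\delta(m^2)$ at fixed coupling.

In the logarithmic region the upper part of the ladder depends on $\beta$ and $K^2$ only. Its dependence on $m^2$ through $K^2$ is what prevented the use of a dispersion relation in Ref. [2]. This obstacle disappears if we integrate over $m^2$ at fixed $K^2$ instead of fixed $r_\perp^2$. With $\bar m^2=K^2/z-K'^2$, Eq. (7) gives $r_\perp^2=z(\bar m^2-m^2)$, and Eq. (8) becomes

$$2C_F\,\frac{dz}{z}\,\frac{dK^2}{K^2}\Big(1-\frac{zK'^2}{K^2}\Big)\int_0^{\bar m^2}dm^2\,\varrho(m^2)\Big(1-\frac{m^2}{\bar m^2}\Big),\qquad K^2>zK'^2 .\tag{9}$$

As usual in the dispersive method [17], Cauchy's theorem converts the last integral, order by order in the number of loops, into one over the circle $|m^2|=\bar m^2$. With $T=\ln\bar m^2$ it equals

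$$\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,(1+e^{i\theta})\,a(T+i\theta)=a(T)\Big[1+\beta_0a+\Big(2-\frac{\pi^2}{3}\Big)\beta_0^2a^2+\dots\Big].\tag{10}$$

The bracket is $1+O(\omega)$. In particular, the $\pi^2$-terms due to the time-like gluon are of relative order $\omega^2$. Therefore every rung carries the space-like coupling

$$\alpha_s=\alpha_s(K^2/z)\simeq\alpha_s(k_\perp^2\,\beta'/\beta),\tag{11}$$

whichever of its two ends is harder. Eq. (2) is the case $\beta'=1$.

Now let us sum the ladder. We put $t=\ln K^2$, $t'=\ln K'^2$ and $T=t+\ln(1/z)$, so that the region of integration is $T>\max(t,t')$. For $\epsilon\ne0$ the transverse measure supplies $e^{-\epsilon t}$, and $e^{-\epsilon t}g^2(T)/16\pi^2=e^{\epsilon(T-t)}a(T)$. The moment supplies $z^\omega=e^{-\omega(T-t)}$.

We introduce an infrared cut-off $\mu$ and put $\eta=\ln\mu^2$. The moment $\Phi(t)$ of the distribution in the quark virtuality then obeys

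$$\Phi(t)=2C_F\int_t^\infty dT\,e^{-(\omega-\epsilon)(T-t)}\,a(T)\,\chi(T),\qquad \chi(T)=1+\int_\eta^Tdt'\,\Phi(t').\tag{12}$$

Differentiating, we arrive at

$$\chi''-(\omega-\epsilon)\,\chi'+2C_F\,a(t)\,\chi=0 .\tag{13}$$

At $\epsilon=0$ this is equivalent to the weak-coupling equation that McGuigan and Thorn [18] obtained by inserting a running coupling into the planar ladder in coordinate space.

The photon absorbs a quark with $\beta=x(1+K^2/Q^2)$. This weights $\Phi$ with $(1+K^2/Q^2)^{-\omega}$, which is $1$ for $t<L\equiv\ln Q^2$ and $e^{-\omega(t-L)}$ for $t>L$. Integrating by parts, we obtain the moment of the structure function:

$$F_+=\frac{\omega}{\chi(\eta)}\int_0^\infty d\rho\,e^{-\omega\rho}\,\chi(L+\rho).\tag{14}$$

At $\epsilon=0$, Eq. (13) is Kummer's equation in $w=\omega t$. Eq. (12) excludes the exponentially growing solution, so $\chi\propto U(-\kappa,0,w)$, where $U$ is Tricomi's function and $\kappa=2C_F/(\beta_0\omega)$. The identity $\partial_w[e^{-w}U(p,q,w)]=-e^{-w}U(p,q+1,w)$ then gives

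$$F_+=\frac{U(-\kappa,-1,\omega L)}{U(-\kappa,0,\omega\eta)} .\tag{15}$$

## III. QCD COUPLINGS IN NON-LADDER GRAPHS AND IN QUARK–GLUON LADDERS

Non-ladder gluons cancel for the positive signature but not for the negative one. Following Ref. [6], we consider three forward quark amplitudes with flavour exchange: the colour singlets $M_\pm$ and the positive-signature octet $M_8$. We strip off their signature factors and make them dimensionless by a factor $e^{-\epsilon\eta}$. They depend on $\rho=\ln(s/\mu^2)$ and, because the coupling runs, also on $\eta$. Their partial waves are

$$f(\omega,\eta)=\int_0^\infty d\rho\,e^{-\omega\rho}M(\rho,\eta).$$

The derivative $-\partial/\partial\ln\mu^2$ of an amplitude at fixed $s$ acts on $M$ as $\partial_\rho-\partial_\eta-\epsilon$. Its transform is

$$(\omega-\epsilon-\partial_\eta)f-M(0,\eta).\tag{16}$$

By input 1, this equals the contribution of the softest parton. Let us locate the coupling in each term.

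**Born graph.** The gluon has virtuality $s$, so the coupling is taken at $s$ [2]. Thus $M^{Born}=c\,e^{\epsilon\rho}a(\eta+\rho)$, with $c=2C_F$ for the singlets and

$$c=c_8\equiv2C_F-C_A=-1/N$$

for the octet. The operator $\partial_\rho-\partial_\eta-\epsilon$ annihilates $M^{Born}$. All loop regions shrink to zero at $\rho=0$, so $M(0,\eta)=c\,a(\eta)$.

**Softest quark pair.** The two quark propagators contain no coupling and give the product $f^2$, as at fixed coupling. Their transverse momentum is the cut-off of both blobs, so it replaces $\mu$ in both arguments of $M$. The dependence through the second argument is the origin of $\partial_\eta$ in Eq. (16). This term is absent in Ref. [5].

**Softest gluon.** Let $\alpha$ and $\beta$ be its Sudakov variables. The eikonal factors, and the conditions under which it does not resolve the blob, involve only $\alpha$ and $\beta$. A gluon of mass $m$ therefore enters only through $m_\perp^2=s\alpha\beta=k_\perp^2+m^2$. This quantity is the cut-off of the blob, and we impose $m_\perp>\mu$.

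At fixed $m_\perp^2$ the mass is integrated over $0<m^2<m_\perp^2$ with unit weight. Eq. (10), without the term $e^{i\theta}$, turns this integral into $a(\ln m_\perp^2)$, which also absorbs the factor $m_\perp^{-2\epsilon}$ of the measure. Hence the soft-gluon terms of Ref. [6] keep their form, with $a\to a(\eta)$.

There are two such terms. The rapidity interval $\rho$ gives the Sudakov term $2Na\,\partial_\omega f_8$ for the octet. The phase of $\ln(-s)$ feeds the octet into $M_-$ and gives $-8C_Fa\,f_8/\omega$. The factor $1/\omega$ here is a ratio of signature factors. It results from $s\to-s$ at fixed $\mu$ and $\Lambda_{QCD}$, so it is changed neither by $\epsilon$ nor by the running.

Collecting these contributions, with $a=a(\eta)$, we obtain

$$(\omega-\epsilon-\partial_\eta)f_+=2C_Fa+f_+^2,\tag{17}$$

$$(\omega-\epsilon-\partial_\eta)f_-=2C_Fa\Big(1-\frac{4f_8}{\omega}\Big)+f_-^2,\tag{18}$$

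$$(\omega-\epsilon-\partial_\eta)f_8=c_8a+2Na\,\partial_\omega f_8+f_8^2 .\tag{19}$$

Dropping $\epsilon$ and $\partial_\eta$ returns the equations of Ref. [6].

In the Compton amplitude the soft gluons cancel because the currents are colourless [7]. For $\mu<Q$ the softest pair gives $-\partial_\eta F_\pm=f_\pm F_\pm$.

For $\mu\ge Q$ the amplitude $G(\rho,\eta)$ does not depend on $Q$, and $G(0,\eta)=1$. Its transform obeys $(\omega-\partial_\eta)\tilde G-1=f_\pm\tilde G$. The moment of its discontinuity is $\mathcal C_\pm=\omega\tilde G$. Matching at $\mu=Q$, we find

$$F_\pm=\mathcal C_\pm(L)\,\exp\!\int_\eta^L\!f_\pm\,dt,\qquad(\omega-\partial_L-f_\pm)\,\mathcal C_\pm=\omega .\tag{20}$$

For $f_+=\chi'/\chi$, Eqs. (17) and (20) coincide with Eqs. (13) and (14), which were obtained by direct summation.

Finally let us consider the polarised singlet. Here quark loops supply $t$-channel pairs, and we replace Eq. (5) by the large-$n_f$ limit

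$$\beta_0a\sim\epsilon\sim\omega,\qquad C_Fn_fa^2\sim\omega^4 .$$

Then $a/\omega^2\sim\omega$, so gluon rungs and soft gluons are subleading. What remains is the ladder of alternating quark and gluon pairs joined by quark rungs. As stated in Ref. [2], its couplings belong to the vertical gluons.

Let $H$ be the $2\times2$ partial wave with the couplings of the external gluons removed, and let $E={\rm diag}(1,e^{\epsilon\eta}a)$. The softest pair has the weight $e^{-\epsilon\eta}E^2$, since each of its gluons carries $g^2(\eta)$. With the Born coefficients of Ref. [7],

$$(\omega-\partial_\eta)H=H_0+e^{-\epsilon\eta}HE^2H,\qquad H_0=\begin{pmatrix}0&-2n_f\\4C_F&0\end{pmatrix}.\tag{21}$$

By Eq. (6), $E'=-\beta_0a\,\Pi E$ with $\Pi={\rm diag}(0,1)$. Restoring the factor $E$ of the target, we find that the row of structure functions obeys $-\partial_\eta F=Ff_S$, where

$$f_S=\tilde H+\beta_0a\,\Pi,\qquad \tilde H=e^{-\epsilon\eta}EHE .$$

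Eqs. (21) and (6) give

$$(\omega-\epsilon-\partial_\eta)\tilde H=aH_0+\beta_0a\,(\Pi\tilde H+\tilde H\Pi)+\tilde H^2,$$

$$(\omega-\epsilon-\partial_\eta)\,\beta_0a\,\Pi=(\omega\beta_0a+\beta_0^2a^2)\,\Pi .$$

Adding them, we obtain

$$(\omega-\epsilon-\partial_\eta)f_S=aY+f_S^2,\qquad Y=\begin{pmatrix}0&-2n_f\\4C_F&\omega\beta_0\end{pmatrix}.\tag{22}$$

This is Eq. (17) with $2C_F$ replaced by a constant matrix. Thus the two different rules of Ref. [2], for horizontal and for vertical gluons, lead to the same evolution equation.

## IV. SPLITTING FUNCTIONS AND COEFFICIENT FUNCTIONS

By Eq. (6), $\partial_\eta=-(\epsilon+\beta_0a)\,a\,\partial_a$. Eqs. (17)–(19) and (22) then determine the coefficients of $f=\sum_{j\ge1}f_ja^j$ recursively, each step dividing by $\omega+(j-1)\epsilon$. Hence $f$ is a formal power series in $a$ and $\epsilon$. The same is true of $\mathcal C$.

For $\epsilon<0$ the cut-off can be removed, because $\eta\to-\infty$ corresponds to $a\to0$. Let us define

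$$\gamma(a)=f(a,\epsilon=-\beta_0a).$$

This is the critical-point construction familiar from Refs. [8,11]. Eq. (20) becomes

$$F=\mathcal C\,R\,Z,\qquad\ln Z=-\int_0^a\frac{da'}{a'}\,\frac{\gamma(a')}{\epsilon+\beta_0a'},\tag{23}$$

$$\ln R=-\int_0^a\frac{da'}{a'}\,\frac{f(a',\epsilon)-\gamma(a')}{\epsilon+\beta_0a'},\tag{24}$$

with $a=a(L)$. The numerator in Eq. (24) vanishes at $\epsilon=-\beta_0a'$, so it is divisible by $\epsilon+\beta_0a'$ and $R$ has no poles in $\epsilon$. On the other hand, each order of $\ln Z$ consists of poles only.

A factorisation with these properties is unique and defines the $\overline{\rm MS}$ scheme. Therefore $\gamma$ is the $\overline{\rm MS}$ anomalous dimension, and $\mathcal CR$ at $\epsilon=0$ is the coefficient function. The argument also applies to $f_S$, whose coefficients are polynomials in $Y$ and commute.

At $\epsilon=-\beta_0a$ the derivative $\partial_\eta$ vanishes, and $\omega-\epsilon$ becomes

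$$\Omega=\omega+\beta_0a .$$

The substitution $\gamma_8=2Na\,\partial_\Omega\ln\psi$ turns Eq. (19) into Hermite's equation, as in Ref. [6]. The other equations become quadratic. We arrive at

$$\gamma_+=\tfrac12\Big[\Omega-\sqrt{\Omega^2-8C_Fa}\,\Big],\tag{25}$$

$$\gamma_-=\tfrac12\Big[\Omega-\sqrt{\Omega^2-8C_Fa\,\big(1-4\gamma_8/\omega\big)}\,\Big],\tag{26}$$

$$\gamma_8=2Na\,\frac{\partial}{\partial\Omega}\ln\Big[e^{y^2/4}D_{-1/(2N^2)}(y)\Big],\qquad y=\frac{\Omega}{\sqrt{2Na}},\tag{27}$$

$$\gamma_S=\tfrac12\Big[\Omega-\sqrt{\Omega^2-4aY}\,\Big],\tag{28}$$

where $D_p$ is the parabolic cylinder function.

Eq. (25) is Velizhanin's relation (4), here derived to the accuracy (5). For $N=3$ it reproduces the four-loop terms of Ref. [12]:

$$-\tfrac{256}{243}n_f\ln^5x+\tfrac{64}{81}n_f^2\ln^4x-\tfrac{32}{243}n_f^3\ln^3x .$$

Eq. (26) is new. It cannot be obtained from the fixed-coupling result by the shift $\omega\to\Omega$, because the signature factor retains the unshifted $\omega$. Its expansion is

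$$\gamma_--\gamma_+=-\frac{8C_Fc_8}{\omega\Omega^2}a^2-\frac{24C_Fc_8^2}{\omega\Omega^4}a^3-64C_Fc_8\Big[\frac{5C_F^2-5C_FC_A+3C_A^2}{\omega\Omega^6}-\frac{C_Fc_8}{\omega^2\Omega^5}\Big]a^4+\dots\tag{29}$$

Expanding $\Omega$ as well, we find the leading $n_f$-dependent terms of $P^-_{ns}-P^+_{ns}$:

$$\begin{aligned}
a^3:&\quad\tfrac{16}{9}\,C_Fc_8\,n_f\ln^3x,\\
a^4:&\quad C_Fc_8\Big[\tfrac{8}{15}\,c_8\,n_f\ln^5x-\tfrac49\,n_f^2\ln^4x\Big],\\
a^5:&\quad C_Fc_8\Big[\tfrac{8}{945}\big(20C_F^2-25C_FC_A+18C_A^2\big)n_f\ln^7x-\tfrac{4}{27}\,c_8\,n_f^2\ln^6x+\tfrac{32}{405}\,n_f^3\ln^5x\Big].
\end{aligned}\tag{30}$$

The three-loop term agrees with Ref. [19], and the four-loop $n_f^2$ term with Ref. [20]. Shifting every $\omega$ would have multiplied them by $3/2$ and $2$ respectively, so these checks test the structure of Eq. (26).

The four-loop $n_f\ln^5x$ term is the first to probe the coupling in the Sudakov term. For $N=3$ it gives the coefficient $-1184/1215$ in $P^-_{ns}$. We have not compared this number with Ref. [12]. The five-loop terms are predictions.

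Eq. (28) gives the polarised pure-singlet terms

$$-4C_Fn_f\,a^2\ln^2x+\tfrac89C_Fn_f^2\,a^3\ln^3x,$$

in agreement with Ref. [21].

Now let us turn to the coefficient functions. Putting $\epsilon=0$ in Eq. (24), we obtain

$$C_\pm=\mathcal C_\pm\,\exp\Big[-\int_0^a\frac{da'}{\beta_0a'^2}\,\big(f_\pm-\gamma_\pm\big)\Big].\tag{31}$$

For the positive signature this can be integrated. Let $w=\omega/(\beta_0a)$ and $u=\gamma_+/\omega$. By Eqs. (14) and (15),

$$C_+=U(-\kappa,-1,w)\,e^{-I},\qquad \frac{dI}{dw}=u .$$

The condition $C_+\to1$ as $a\to0$ requires $I-\kappa\ln w\to0$ at large $w$. Eq. (25) is equivalent to $w=\kappa/u+(\kappa-1)/(1-u)$. Integrating $u\,dw$ in the variable $u$ gives

$$I=\kappa\ln\frac\kappa u+(\kappa-1)\Big[\ln(1-u)+\frac{u}{1-u}\Big].$$

Therefore

$$C_+=U(-\kappa,-1,w)\,\Big(\frac u\kappa\Big)^{\kappa}(1-u)^{1-\kappa}\exp\frac{(1-\kappa)\,u}{1-u}.\tag{32}$$

In terms of $\xi=2C_Fa/\omega^2$ and $b=\beta_0a/\omega$, its expansion is

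$$\begin{aligned}C_+=1&+\xi+\tfrac52\,\xi(\xi-b)+\xi\Big(\tfrac{15}{2}\xi^2-\tfrac{91}{6}\xi b+\tfrac{23}{3}b^2\Big)\\&+\xi\Big(\tfrac{195}{8}\xi^3-\tfrac{911}{12}\xi^2b+\tfrac{1951}{24}\xi b^2-\tfrac{119}{4}b^3\Big)+\dots\end{aligned}\tag{33}$$

This reproduces the two-loop term $\tfrac53C_Fn_f\ln^2x$ and the three-loop terms $\tfrac{91}{54}C_F^2n_f\ln^4x-\tfrac{92}{81}C_Fn_f^2\ln^3x$ of Ref. [22]. Eq. (32) continues the corresponding series of Ref. [9] to all powers of $\beta_0$.

For the negative signature, iteration of Eqs. (18)–(20) and (31) gives

$$C_--C_+=C_Fc_8\Big[-\frac{12\,a^2}{\omega^4}+a^3\Big(\frac{48C_A-136C_F}{\omega^6}+\frac{184\,\beta_0}{3\,\omega^5}\Big)+\dots\Big].\tag{34}$$

The three-loop part of $C_-$ thus contains

$$\Big(\tfrac25C_FC_A^2-\tfrac{29}{15}C_F^2C_A+\tfrac{53}{30}C_F^3\Big)\ln^5x+\Big(\tfrac{46}{27}C_FC_A-\tfrac{31}{18}C_F^2\Big)n_f\ln^4x,$$

as found for $F_3$ in Ref. [23]. No constant has been fitted in any of these comparisons.

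## V. INTERCEPTS OF THE NON-SINGLET STRUCTURE FUNCTIONS

It is known that asymptotic freedom replaces the branch point of a fixed-coupling ladder by Regge poles [18,24]. In Eq. (15) these are the zeros of the denominator. We now bound the position of all singularities, including the effect of the non-ladder gluons. We take $\epsilon=0$, $\beta_0>0$, $L\ge\eta>0$ and ${\rm Re}\,\omega\ge\sigma>0$. The perturbative solutions are those that vanish as $\eta\to\infty$.

Let us begin with the octet. The characteristics of Eq. (19) are

$$\omega(t)=\omega+\frac{2N}{\beta_0}\ln\frac t\eta,\qquad t\ge\eta,$$

so ${\rm Re}\,\omega(t)\ge\sigma$. Along them $h=-f_8$ obeys

$$h'=\omega(t)\,h-v+h^2,\qquad(|h|^2)'=2\,{\rm Re}\,\omega(t)\,|h|^2-2\,(v-|h|^2)\,{\rm Re}\,h,\tag{35}$$

where $v=a(t)/N$ is positive and decreasing.

For $t$ so large that $v<\sigma^2/4$, the integral form of the first equation is a contraction on functions with $|h|\le2v/\sigma$. There the solution exists, is analytic in $\omega$, and obeys $|h|^2<v$.

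This inequality persists as $t$ decreases. Indeed, at the largest zero of $|h|^2-v$ its derivative would be $2v\,{\rm Re}\,\omega(t)-v'>0$. That is impossible for a function which is negative at all larger $t$. So $h$ never becomes singular and stays analytic in $\omega$.

Since $0<v-|h|^2\le v$, Eq. (35) gives $|h|'\ge\sigma|h|-v$. Integrating from $\eta$ to infinity, we obtain

$$|f_8(\omega,\eta)|\le\frac{a(\eta)}{N\sigma}.\tag{36}$$

Next we write Eqs. (17) and (18) as

$$f_\pm(\eta)=\int_\eta^\infty dt\,e^{-\omega(t-\eta)}\big[B_\pm(t)+f_\pm^2(t)\big],\tag{37}$$

with $B_+=2C_Fa$ and $B_-=2C_Fa\,(1-4f_8/\omega)$. Let $\kappa_\sigma=2C_F/(\beta_0\sigma)$. By Eq. (36),

$$|B_\pm|\le\frac{\sigma\kappa_\sigma}{t}+\frac{\lambda_\pm\kappa_\sigma^2}{t^2},\qquad\lambda_+=0,\qquad\lambda_-=\frac{4}{N^2-1}.$$

Each term of the expansion of $f_\pm$ in powers of $B_\pm$ is majorised by the same term with $\omega$ replaced by $\sigma$ and $B_\pm$ by this bound. Suppose that $(1+\lambda_\pm)\kappa_\sigma\le1$. If one iterate of the majorant equation is at most $\kappa_\sigma/t$, the next is at most

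$$\int_\eta^\infty dt\,e^{-\sigma(t-\eta)}\Big[\frac{\sigma\kappa_\sigma}{t}+\frac{\kappa_\sigma}{t^2}\Big]=\frac{\kappa_\sigma}{\eta}.$$

Starting from zero, the iterates increase and stay bounded. The series for $f_\pm$ therefore converges uniformly in ${\rm Re}\,\omega\ge\sigma$, and $|f_\pm|\le\kappa_\sigma/\eta$. The solution of Eq. (20),

$$\mathcal C_\pm=\omega\int_0^\infty d\rho\,e^{-\omega\rho}\exp\!\int_L^{L+\rho}\!f_\pm\,dt,$$

converges too, because the last factor is bounded by $(1+\rho/L)^{\kappa_\sigma}$.

Hence $F_\pm$ is analytic for ${\rm Re}\,\omega>2C_F(1+\lambda_\pm)/\beta_0$. For every cut-off $\mu>\Lambda_{QCD}$ the intercepts obey

$$\omega_0^{+}\le\frac{N^2-1}{N\beta_0},\qquad\omega_0^{-}\le\frac{N^2+3}{N\beta_0}.\tag{38}$$

The first bound cannot be improved. As $\eta\to0$ the denominator of Eq. (15) tends to $1/\Gamma(1-\kappa)$, which changes sign at $\kappa=1$. The numerator there is $1+\omega L>0$.

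For $N=n_f=3$ the bounds are $8/27$ and $4/9$. They refer to the perturbative evolution to the accuracy (5). Their differences from the values $0.37$ and $0.40$ of Ref. [5] are comparable to the neglected corrections of relative order $\omega$. The $Q^2$-dependence, however, is qualitatively different. At large $Q^2$ the residue of a pole of Eq. (15) grows as $(\ln Q^2)^\kappa$, in place of the power $(Q^2)^{\omega_0/2}$ found in Ref. [5].

## VI. CONCLUSION

We have fixed the scale of every coupling in the non-singlet double-logarithmic evolution. A rung carries $\alpha_s(k_\perp^2\beta'/\beta)$, which extends the result of Ref. [2] to the whole ladder. A non-ladder soft gluon carries the coupling at its transverse mass.

These rules lead to the differential equations (17)–(19), which sum all terms (3). The new results are:

- the negative-signature splitting function (26);
- the coefficient functions (31) and (32);
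- the large-$n_f$ polarised singlet matrix (28);
- the bounds (38) on the intercepts.

The derivation rests on the two inputs stated in Sect. I. It does not fix the coupling in gluon–gluon rungs or in the BFKL kernel. Nor does it give the subleading logarithms unrelated to the running, which are numerically important at accessible $x$ [9]. Our expressions should therefore be used as all-order constraints, together with fixed-order results.
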